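\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Affine pavings of exotic Springer fibers]{Affine pavings of exotic Springer fibers for balanced bipartitions}
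\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato's exotic Springer fibers are indexed by bipartitions and have no odd homology. We study the question of whether they are paved by affine spaces. We construct pavings, in every characteristic, for the bipartitions that satisfy an explicit system of inequalities. These include all special bipartitions, all bipartitions with at most two rows, and all bipartitions of $n\le 6$. The construction applies to every exotic Hessenberg variety over the same orbits, in full and partial flag varieties. It also paves the corresponding ordinary Springer fibers of $\mathfrak{sp}_{2n}$ in characteristic two. The question for arbitrary bipartitions remains open.
\end{abstract}
\maketitle

\section{Introduction and Results}

Let $V$ be a symplectic space of dimension $2n$ over an algebraically closed field $k$ of any characteristic. The group $G=Sp(V)$ acts on
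\[
\VV=V\oplus\fs,\qquad \fs=\{x\in\End(V):\langle xu,u\rangle=0\text{ for all }u\in V\}.
\]
The pairs $X=(v,x)$ with $x$ nilpotent form Kato's exotic nilpotent cone \cite{K1}. Its orbits are indexed by the bipartitions $(\mu;\nu)$ of $n$. The \emph{exotic Springer fiber} $\E_X$ is the variety of complete flags $F_\bullet$ in $V$ such that
\[
F_i^\perp=F_{2n-i},\qquad xF_i\subset F_{i-1},\qquad v\in F_n.
\]
More generally, a parabolic subgroup $Q\subset G$ and a $Q$-stable subspace $H\subset\VV$ define an \emph{exotic Hessenberg variety}
\[
\Hess(X,H)=\{gQ\in G/Q: g^{-1}X\in H\}.
\]
One recovers $\E_X$ when $Q$ is a Borel subgroup and $H$ is the sum of the positive weight spaces.

Kato used the exotic Springer fibers to construct modules over affine Hecke algebras of type $C$ with unequal parameters. He proved over $\mathbb C$ that their odd homology vanishes \cite{K1}, by an argument that does not produce an affine paving. Nandakumar, Rosso and Saunders described their irreducible components \cite{NRS}. The closest paving results known to us are those of Saunders and Wilbert, who treat $\E_X$ when $\mu+\nu$ has one row \cite{SW}, and of Mautner, who treats the analogous fibers over the enhanced nilpotent cone of $GL_n$ \cite{M}. We prove the following.

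\begin{THM}
Let $X$ be a point of the exotic nilpotent cone with bipartition $(\mu;\nu)$. Every exotic Hessenberg variety of $X$, and in particular $\E_X$, is paved by affine spaces in each of the following cases:
\begin{enumerate}
\item $(\mu;\nu)$ is special, that is, $\mu_i+1\ge\nu_i\ge\mu_{i+1}$ for all $i$;
\item $\mu+\nu$ has at most two rows;
\item $\mu$ or $\nu$ is empty;
\item $n\le 6$.
\end{enumerate}
\end{THM}

The full statement is Theorem \ref{main}, which covers the \emph{balanced} bipartitions of Definition \ref{balanced}. The special bipartitions in (1) are those that label the special representations of the Weyl group; see \cite{AHS}. We do not settle the paving question for all bipartitions. The first unbalanced ones occur for $n=7$.

The proof has three ingredients. The first is the observation of De Concini, Lusztig and Procesi \cite{DLP} that a dense parabolic orbit in a linear space forces certain intersections in the flag variety to be smooth. We use it as Precup does for adjoint Hessenberg varieties \cite[\S3]{P}, together with a contracting torus action. The second is a rational grading of $V$ for which the required density holds and the centralizer is a product of general linear groups. Reduction to type $A$ by a torus also plays a role in \cite{K1}. The fixed loci of our grading can have positive dimension. The third ingredient paves them, by adapting Mautner's induction \cite{M} to Hessenberg conditions.

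Section \ref{prelim} contains notation and normal forms. Section \ref{reduction} gives the reduction to fixed loci, and Section \ref{graded} paves those loci. Section \ref{exotic} constructs the grading and derives the results above, as well as the application to characteristic two.

\section{Preliminaries}\label{prelim}

\subsection{Pavings}
A variety is \emph{paved} if it has a finite filtration by closed subvarieties whose successive differences are affine spaces, called cells. The empty variety is paved. If a variety has a finite closed filtration whose successive differences are paved, then it is paved.

\subsection{Hessenberg varieties}\label{setting}
The definition of $\Hess(X,H)$ makes sense for any representation $\VV$ of a connected reductive group. Our representations come with a decomposition $\VV=\VV'\oplus\VV''$ into submodules that have no weight in common. Every subspace stable under a parabolic subgroup is then the sum of its intersections with $\VV'$ and $\VV''$. Consequently $\Hess(X,H)$ is unchanged when the two components of $X$ are multiplied by nonzero scalars.

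\subsection{Strings}
A \emph{string} of length $\lambda$ is a $k[x]$-module with a basis $b_1,\dots,b_\lambda$ such that $xb_s=b_{s-1}$, where $b_s=0$ for $s\le0$. For $c\in\Q$, the grading with \emph{center} $c$ is
\[
\deg b_s=c+\frac{\lambda+1}{2}-s.
\]
The operator $x$ has degree $1$.

\begin{lem}\label{onto}
Let $\rho,\sigma$ be graded strings whose centers and lengths satisfy
\[
|c_\rho-c_\sigma|<\tfrac12|\lambda_\rho-\lambda_\sigma|+1.
\]
Then $A\mapsto[A,x]$ maps $\Hom_k(\rho,\sigma)_j$ onto $\Hom_k(\rho,\sigma)_{j+1}$ for every rational $j\ge0$.
\end{lem}

\begin{proof}
Under the trace pairing, the cokernel is dual to the space of $k[x]$-linear maps $\sigma\to\rho$ of degree $-j-1$. A nonzero homogeneous $k[x]$-linear map sends the last basis vector of $\sigma$ to a nonzero multiple of the $s$th basis vector of $\rho$, with $s\le\min(\lambda_\rho,\lambda_\sigma)$. Its degree is therefore at least
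\[
c_\rho-c_\sigma+\tfrac12|\lambda_\rho-\lambda_\sigma|>-1.
\]
Hence the cokernel is zero.
\end{proof}

\begin{lem}\label{maps}
Let $\rho$ be a string of length $p+q$ with basis $(b_r)$, where $p\ge1$ and $q\ge0$. Let $\sigma$ be a string of length $\lambda$ with basis $(b'_r)$. If $1\le s\le\min(p,\lambda-q)$, there is a $k[x]$-linear map $\phi:\rho\to\sigma$ with $\phi(b_p)=b'_s$. It is homogeneous for any choice of centers.
\end{lem}

\begin{proof}
Put $\phi(b_r)=b'_{r-p+s}$. This is defined because $q+s\le\lambda$, and it commutes with $x$ because $s\le p$.
\end{proof}

We say that a pair $(p,q)$ \emph{dominates} $(p',q')$ if $p\ge p'$ and $q\le q'$. In that case, if $p'\ge 1$ and $\sigma$ has length $p'+q'$, the lemma applies with $s=p'$. Extending $\phi$ by zero on $\sigma$, we obtain an automorphism $1-\phi$ of the module $\rho\oplus\sigma$ with
\begin{equation}\label{remove}
(1-\phi)(b_p+b'_{p'})=b_p.
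\end{equation}

\subsection{Exotic orbits}\label{normal}
Let $(\mu;\nu)$ be a bipartition of $n$. Put $\lambda=\mu+\nu$, and let $\ell$ be the number of its nonzero parts. We use the classification of exotic orbits in the following form; see \cite{K1}, \cite[\S6]{AH}, and \cite{K2,AHS} for arbitrary characteristic.

A point $(v,x)$ has bipartition $(\mu;\nu)$ if $V$ has a basis
\[
e_{i,s},\ f_{i,s}\qquad(1\le i\le\ell,\ 1\le s\le\lambda_i)
\]
with the following properties. For each $i$, the vectors $e_{i,s}$ and the vectors $f_{i,s}$ form strings $\rho_i$ and $\rho_i^\vee$ for $x$. The subspaces $U=\bigoplus\rho_i$ and $U^\vee=\bigoplus\rho_i^\vee$ are Lagrangian, and
\[
\langle e_{i,s},f_{j,t}\rangle=\delta_{ij}\,\delta_{s+t,\lambda_i+1},\qquad v=\sum_i e_{i,\mu_i}.
\]

Among the pairs $(\mu_i,\nu_i)$ with $\mu_i>0$, consider those that are maximal for domination. For each of them, call the first index at which it occurs \emph{marked}. Every pair $(\mu_j,\nu_j)$ with $\mu_j>0$ is dominated by a pair with marked index.

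An automorphism of the $k[x]$-module $U$ extends, by its inverse transpose on $U^\vee$, to an element of $Sp(V)$ commuting with $x$. By \eqref{remove} we may therefore assume that
\begin{equation}\label{vmarked}
v=\sum_{i\text{ marked}}e_{i,\mu_i}.
\end{equation}

\section{Reduction to Fixed Loci}\label{reduction}

The next lemma is a standard consequence of smoothness and contraction; compare \cite[\S1]{DLP}. We give a proof valid in every characteristic.

\begin{lem}\label{contract}
Let $Y$ be a smooth $\Gm$-variety with fixed locus $Y^0$. Let $\pi:Y\to Y^0$ be an invariant affine retraction. Suppose that the action grades $\A=\pi_*\mathcal O_Y$ in nonnegative degrees, with $\A_0=\mathcal O_{Y^0}$. If $C\subset Y^0$ is a locally closed affine space, then $\pi^{-1}(C)$ is an affine space. In particular, $Y$ is paved if $Y^0$ is paved.
\end{lem}

\begin{proof}
The fixed scheme of a torus on a smooth variety is smooth. Thus $\N=\A_+/\A_+^2$ is a graded vector bundle on $Y^0$, and the associated graded algebra of $\A$ for the powers of $\A_+$ is $\Sym\N$. It follows that each $\A_i$ is locally free, of the same rank as the weight $i$ part of $\Sym\N$.

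By the Quillen--Suslin theorem, vector bundles on $C$ are trivial \cite{Q}. Choose a homogeneous basis of $\N|_C$ and lift it to homogeneous sections of $\A|_C$. These sections generate $\A|_C$, by induction on the degree. We obtain a graded surjection from a polynomial algebra over $\mathcal O_C$ onto $\A|_C$. In each degree it is a surjection of vector bundles of equal rank, so it is an isomorphism.
\end{proof}

Now let $G$ and $\VV=\VV'\oplus\VV''$ be as in \S\ref{setting}. Fix a rational cocharacter $\chi$ of $G$ and a number $m\in\Q$. Denote the $\chi$-weight spaces by $\fg_j$, $\VV'(j)$ and $\VV''(j)$, and put
\[
\VV_j=\VV'(m+j)\oplus\VV''(1+j).
\]
Let $P$ be the parabolic subgroup attached to $\chi$, with Lie algebra $\fg_{\ge0}$, and let $L$ be the centralizer of $\chi$. Then $P$ preserves $\VV_{\ge0}$ and $L$ preserves $\VV_0$.

\begin{prop}[compare {\cite[\S3]{DLP}, \cite[\S3]{P}}]\label{reduce}
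Let $X\in\VV_0$ satisfy
\begin{equation}\label{dense}
\fg_j\cdot X=\VV_j\qquad\text{for all }j\ge0.
\end{equation}
If all Hessenberg varieties of $X$ for $(L,\VV_0)$ are paved, then all Hessenberg varieties of $X$ for $(G,\VV)$ are paved.
\end{prop}

\begin{proof}
Choose a maximal torus $T\subset L$. After conjugating $(Q,H)$, we may assume that $T\subset Q$. The $P$-orbits on $G/Q$ are the sets $O_w=PwQ/Q$ with $w\in N_G(T)$. They are the successive differences of a closed filtration, so it suffices to pave
\[
Y_w=O_w\cap\Hess(X,H).
\]
Give $Y_w$ the scheme structure defined by the condition $g^{-1}X\in H$.

By \eqref{dense}, the map $P\to\VV_{\ge0}$, $p\mapsto p^{-1}X$, has surjective differential at the identity. By equivariance it is smooth. The preimage of the linear space $\VV_{\ge0}\cap wH$ is therefore smooth. This preimage is also the preimage of $Y_w$ under the smooth surjection $P\to O_w$. Hence $Y_w$ is smooth.

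Let $\Gm$ act through a positive integral multiple of $\chi$. This action rescales the two components of $X$, so it preserves $Y_w$. Its fixed locus in $O_w$ is
\[
O_w^0=LwQ/Q\cong L/(L\cap wQw^{-1}).
\]
Taking limits at $0$ makes $O_w$ a bundle over $O_w^0$ whose fibers are affine spaces with positive weights. Since $Y_w$ is closed and stable in $O_w$, it satisfies the hypotheses of Lemma \ref{contract}. Its fixed locus is the Hessenberg variety of $X$ for the group $L$, the parabolic subgroup $L\cap wQw^{-1}$ and the subspace $\VV_0\cap wH$. This is paved by assumption.
\end{proof}

\begin{rem}\label{dimension}
The proof also computes dimensions. If $Y_w$ is nonempty, its codimension in $O_w$ is $\dim\VV_{\ge0}/(\VV_{\ge0}\cap wH)$. The same argument applies to $L$ and $\VV_0$. So the cell of $Y_w$ above a cell $C$ of its fixed locus has dimension
\[
\dim C+\sum_{j>0}\Bigl(\dim\fg_j/(\fg_j\cap w\fq)-\dim\VV_j/(\VV_j\cap wH)\Bigr),
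\]
where $\fq$ is the Lie algebra of $Q$.
\end{rem}

\section{The Graded Linear Case}\label{graded}

Let $U=\bigoplus_{a\in\Q}U_a$ be a finite-dimensional graded vector space, and let $m\in\Q$. The group $G_U=\prod_aGL(U_a)$ acts on
\[
\UU=U_m\oplus\bigoplus_a\Hom(U_a,U_{a+1}).
\]
The proof of the next proposition follows the strategy of \cite{M}: either a torus splits off a summand, or one step of the flag is forced.

\begin{prop}\label{linear}
Every Hessenberg variety of every $(v,y)\in\UU$ is paved.
\end{prop}

\begin{proof}
We use induction on $\dim U$. The case $U=0$ is trivial.

Decompose $U$ into graded strings for $y$, with bases $(b_{i,s})$ and lengths $\lambda_i$. Each string has at most one basis vector of degree $m$. After rescaling the bases, we can write
\[
v=\sum_{i\in I}b_{i,\mu_i},\qquad 1\le\mu_i\le\lambda_i,
\]
for some set $I$ of indices. Put $\nu_i=\lambda_i-\mu_i$ for $i\in I$. The automorphisms in \eqref{remove} have degree zero here, because all the vectors $b_{i,\mu_i}$ have degree $m$. We may therefore assume that $(\mu_i,\nu_i)$ does not dominate $(\mu_j,\nu_j)$ for distinct $i,j\in I$. In particular, the numbers $\mu_i$ with $i\in I$ are distinct.

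\smallskip
\emph{Case 1: some string has its index outside $I$.}
For integers $\lambda\ge0$ define
\[
M(\lambda)=\max\bigl(\{0\}\cup\{\min(\mu_i,\lambda-\nu_i):i\in I\}\bigr).
\]
The absence of domination gives $M(\lambda_i)=\mu_i$ for $i\in I$. Since $M(\lambda+1)-M(\lambda)$ is $0$ or $1$, we also have
\begin{equation}\label{lip}
\bigl|(M(\lambda)-\tfrac12\lambda)-(M(\lambda')-\tfrac12\lambda')\bigr|\le\tfrac12|\lambda-\lambda'|.
\end{equation}

Put $\epsilon_i=0$ for $i\in I$, and choose distinct rational numbers $\epsilon_i\in(0,1)$ for $i\notin I$. Define a rational cocharacter $\chi$ of $G_U$ by giving $b_{i,s}$ the weight
\[
M(\lambda_i)-s+\epsilon_i.
\]
We speak of weights for this second grading and of degrees for the original one. The vector $v$ has weight $0$ and $y$ has weight $1$. We verify \eqref{dense} for these two weights.

Let $j\ge0$, let $u\in U$ have weight $j$, and let $z\in\End(U)$ have weight $j+1$. By \eqref{lip}, every pair of strings, graded by weight, satisfies the hypothesis of Lemma \ref{onto}. So $z=[A,y]$ for some $A\in\End(U)$ of weight $j$.

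The vector $u-Av$ is a combination of vectors $b_{i,s}$ of weight $j$. Each of these has $s\le M(\lambda_i)$, because $j\ge0$ and $\epsilon_i<1$. By Lemma \ref{maps} and the definition of $M$, each is the image of $v$ under an endomorphism of weight $j$ that commutes with $y$. After correcting $A$ by such endomorphisms, we have
\[
(Av,[A,y])=(u,z).
\]
If $(u,z)\in\UU$, we may replace $A$ by its component of degree zero, which lies in the Lie algebra of $G_U$. This proves \eqref{dense}.

Let $U^\circ$ be the sum of the strings indexed by $I$. On $U^\circ$, weight and degree differ by the constant $m$. The weights of each remaining string lie in a coset of $\Z$ that is used by no other string. Hence the centralizer $L$ of $\chi$ is the product of $G_{U^\circ}$ and a torus. The space $\UU_0$ is the sum of the representation attached to $U^\circ$ and of lines on which $G_{U^\circ}$ acts trivially. These summands have no characters of the center of $L$ in common.

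A Hessenberg variety for $(L,\UU_0)$ is therefore either empty or a Hessenberg variety for $U^\circ$. It is paved by induction, and Proposition \ref{reduce} completes this case.

\smallskip
\emph{Case 2: every index lies in $I$.}
Now $v\ne0$. The vectors $b_{i,1}$ have the distinct degrees $m+\mu_i-1$, so
\begin{equation}\label{kernel}
\dim(U_a\cap\ker y)\le1\qquad\text{for all }a.
\end{equation}

A partial flag variety of $G_U$ consists of tuples of flags
\[
0=F^a_0\subsetneq F^a_1\subsetneq\dots\subsetneq F^a_{n_a}=U_a
\]
with prescribed dimensions. A subspace of $\UU$ stable under a parabolic subgroup is the sum of a member of its flag in $U_m$ and of staircase spaces of block matrices. Thus a Hessenberg variety is defined by conditions
\begin{equation}\label{conditions}
v\in F^m_r,\qquad yF^a_i\subset F^{a+1}_{h_a(i)},
\end{equation}
where each $h_a$ is weakly increasing. We may assume that the variety is nonempty. Then $r\ge1$.

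Let $a$ be the smallest degree with $U_a\ne0$ and $h_a(1)=0$. It exists because the largest degree of $U$ has this property. By \eqref{kernel}, the subspace $F^a_1$ equals the line $K=U_a\cap\ker y$ at every point of the variety. By the minimality of $a$, we have $h_{a-1}(i)\ge1$ for $1\le i\le n_{a-1}$.

Thus every subspace of $U_a$ on a right-hand side of \eqref{conditions} contains $K$. Since $yK=0$, the conditions \eqref{conditions} are equivalent to their images in $U/K$. Our variety is isomorphic to a Hessenberg variety for $U/K$, which is paved by induction.
\end{proof}

\section{The Exotic Case}\label{exotic}

We return to $G=Sp(V)$ and $\VV=V\oplus\fs$, with the notation of \S\ref{normal}.

\begin{defn}\label{balanced}
For $d\in\Q$ and $1\le i\le\ell$, put
\[
r_i=\begin{cases}|d+\mu_i-\nu_i|&\text{if $i$ is marked,}\\ 0&\text{otherwise.}\end{cases}
\]
The bipartition $(\mu;\nu)$ is \emph{balanced} if, for some $d$,
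\begin{align}
r_i+r_j&<|\lambda_i-\lambda_j|+2&&\text{whenever }i\ne j,\label{B1}\\
r_i+\nu_i-\mu_i&<d+2&&\text{whenever }\nu_i>0.\label{B2}
\end{align}
\end{defn}

Let $X=(v,x)$ have a balanced bipartition, with $v$ as in \eqref{vmarked}. Put $m=(d+1)/2$. Grade $\rho_i$ with center $c_i$ and $\rho_i^\vee$ with center $-c_i$, where
\[
c_i=\tfrac12(d+\mu_i-\nu_i)\quad\text{for marked }i,
\]
and $c_i$ is a rational number close to $0$ for unmarked $i$.

The inequalities \eqref{B1} and \eqref{B2} are strict. We can therefore perturb $d$ and choose the unmarked centers so that both of the following hold.
\begin{enumerate}
\item[(a)] The inequalities \eqref{B1} and \eqref{B2} hold with $2|c_i|$ in place of $r_i$.
\item[(b)] If $D$ is the set consisting of $m$ and the degrees occurring in $U$, then $a+a'\notin\Z$ for all $a,a'\in D$.
\end{enumerate}

Basis vectors that pair nontrivially have opposite degrees, so the grading defines a rational cocharacter $\chi$ of $G$. The vector $v$ has degree $m$ and $x$ has degree $1$. In the notation of Section \ref{reduction},
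\[
\VV_j=V_{m+j}\oplus\fs_{1+j},\qquad X\in\VV_0.
\]

\begin{lem}\label{exoticdense}
We have $\fg_j\cdot X=\VV_j$ for all $j\ge0$.
\end{lem}

\begin{proof}
Identify $V\otimes V$ with $\End(V)$ by $(a\otimes b)(u)=\langle b,u\rangle a$. The adjoint for the symplectic form is $(a\otimes b)^*=-b\otimes a$. In every characteristic, $\fg=\{A:A^*=-A\}$ is the space of tensors fixed by the flip, and $\fs=\{A+A^*:A\in\End(V)\}$. An element $g\in\fg$ sends $X$ to $(gv,[g,x])$. It suffices to prove two statements:
\begin{equation}\label{two}
[\fg_j,x]=\fs_{j+1},\qquad \{gv:g\in\fg_j,\ [g,x]=0\}=V_{m+j}.
\end{equation}

We first examine maps between dual strings. Let $\{\rho,\sigma\}=\{\rho_i,\rho_i^\vee\}$. Then
\[
\Hom_k(\rho,\sigma)=\sigma\otimes\sigma\cong k[t_1,t_2]/(t_1^{\lambda_i},t_2^{\lambda_i}),
\]
and $A\mapsto[A,x]$ is multiplication by $t_2-t_1$. Each polynomial $t_1^pt_2^q-t_1^qt_2^p$ is the product of $t_2-t_1$ and a symmetric polynomial. Hence
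\begin{equation}\label{dual}
\fs\cap\Hom_k(\rho,\sigma)\subset[\fg,x].
\end{equation}
The kernel of multiplication by $t_2-t_1$ has the basis
\[
\sum_{\substack{p+q=N\\ 0\le p,q<\lambda_i}}t_1^pt_2^q,\qquad \lambda_i-1\le N\le2\lambda_i-2.
\]
These tensors are symmetric. So every $k[x]$-linear map $\rho\to\sigma$, extended by zero on the other strings, belongs to $\fg$.

We now prove the first statement in \eqref{two}. The space $\fs_{j+1}$ is spanned by elements $A+A^*$ with $A\in\Hom_k(\rho,\sigma)_{j+1}$, where $\rho$ and $\sigma$ run over all our strings. If they are dual, apply \eqref{dual} and take homogeneous components. Otherwise they are equal or have different indices. In both cases the hypothesis of Lemma \ref{onto} holds, in the latter by (a) and \eqref{B1}. Thus $A=[B,x]$ with $B$ of degree $j$. Since $x^*=x$,
\[
A+A^*=[B-B^*,x],\qquad B-B^*\in\fg_j.
\]

We turn to the second statement. If $\nu_i>0$, the vectors $e_{i,\mu_i+1}$ and $f_{i,\mu_i+1}$ have degree at most
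\[
|c_i|+\tfrac12(\nu_i-\mu_i-1),
\]
which is less than $m$ by (a) and \eqref{B2}. So $V_{m+j}$ is spanned by vectors $u=e_{i,s}$ or $u=f_{i,s}$ with $s\le\mu_i$.

Fix such a vector $u$ of degree $m+j$. If $i$ is marked, put $i'=i$. Otherwise choose a marked index $i'$ whose pair dominates $(\mu_i,\nu_i)$. Lemma \ref{maps} gives a $k[x]$-linear map $\phi$ from $\rho_{i'}$ to the string containing $u$, with $\phi(e_{i',\mu_{i'}})=u$. Extend it by zero. Then $\phi$ has degree $j$ and $\phi(v)=u$.

If $i$ is marked and $u=f_{i,s}$, then $\phi$ is a map between dual strings, so $\phi\in\fg_j$. In all other cases, $\phi^*$ vanishes on every string except the dual of the string containing $u$. By \eqref{vmarked}, $v$ has no component in that dual string. Hence $\phi-\phi^*\in\fg_j$ commutes with $x$ and sends $v$ to $u$.
\end{proof}

\begin{thm}\label{main}
If $X$ has a balanced bipartition, then $\Hess(X,H)$ is paved by affine spaces for every parabolic subgroup $Q\subset Sp(V)$ and every $Q$-stable subspace $H\subset V\oplus\fs$.
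\end{thm}

\begin{proof}
The degrees of $U^\vee$ are the negatives of those of $U$. By (b), none of them is congruent modulo $\Z$ to $m$ or to a degree of $U$. It follows that $V_m=U_m$, and that every endomorphism of $V$ of integral degree preserves both $U$ and $U^\vee$.

Restriction to $U$ therefore identifies the centralizer $L$ of $\chi$ with $G_U$, and identifies $\fs_1$ with $\bigoplus_a\Hom(U_a,U_{a+1})$. Thus $(L,\VV_0)$ is the pair $(G_U,\UU)$ of Section \ref{graded}. Its Hessenberg varieties are paved by Proposition \ref{linear}. By Lemma \ref{exoticdense}, Proposition \ref{reduce} applies and proves the theorem.
\end{proof}

The theorem of the introduction follows from Theorem \ref{main} and the next proposition. The special bipartitions satisfy condition (1) below with $a=1$.

\begin{prop}\label{examples}
A bipartition $(\mu;\nu)$ of $n$ is balanced in each of the following cases.
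\begin{enumerate}
\item There is an integer $a$ such that $\nu_i\le\mu_i+a$ for $i\le\ell$, and $\nu_i\ge\mu_{i+1}+a-1$ for $i<\ell$.
\item $\ell\le2$.
\item $\mu$ or $\nu$ is empty.
\item $n\le6$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $d=a-\frac12$ and put $s_i=d+\mu_i-\nu_i$. Then $s_i\ge-\frac12$ and $r_i\le|s_i|$. So
\[
r_i+\nu_i-\mu_i\le|s_i|-s_i+d\le d+1,
\]
which gives \eqref{B2}. For $i<j$ we have $|s_i-s_j|\le\lambda_i-\lambda_j$, because $\mu$ and $\nu$ are partitions. Also
\[
-1\le s_i+s_j=\lambda_i-\lambda_j+2(d+\mu_j-\nu_i)\le\lambda_i-\lambda_j+1.
\]
Since $|s_i|+|s_j|=\max(|s_i-s_j|,|s_i+s_j|)$, this gives \eqref{B1}.

(2) Apply (1) with $a=\nu_1-\mu_2$.

(3) If $\mu$ is empty, no index is marked and any large $d$ works. If $\nu$ is empty, only the index $1$ is marked and $d=-\mu_1$ works.

(4) We may assume that $\mu$ is nonempty and that (1) fails. Then there are $i\le\ell$ and $j<\ell$ with
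\[
\nu_i-\mu_i\ge\nu_j-\mu_{j+1}+2.
\]
This is impossible for $i\in\{j,j+1\}$. If $i>j+1$, it gives $\lambda_j\ge\lambda_{j+1}\ge\lambda_i+2\ge3$, and so $n\ge7$. Hence $i<j$, and the inequality becomes
\[
\nu_i\ge\nu_j+(\mu_i-\mu_{j+1})+2.
\]

If $\mu_i>\mu_{j+1}$, then $\lambda_i\ge\lambda_{j+1}+4$ and again $n\ge7$. So $\mu_i=\mu_j=\mu_{j+1}$ and $\lambda_i\ge\lambda_j+2$. The bound $n\le6$ now forces $i=1$ and $\lambda_2=1$. Thus $\mu=(1^\ell)$ with $\ell\ge3$, and $\nu=(\nu_1)$ with $2\le\nu_1\le3$. Only the index $2$ is marked. For $d=\frac12$ we have $r_2=\frac32$, and both \eqref{B1} and \eqref{B2} hold.
\end{proof}

When at most one index is marked, the cells have a direct description.

\begin{cor}
Suppose that $(\mu;\nu)$ is balanced and has at most one marked index. Then $\chi$ can be chosen so that $P$ is a Borel subgroup and $L$ is a maximal torus. Let $Q\supset L$. The Schubert cell $PwQ/Q$ meets $\Hess(X,H)$ if and only if $X\in wH$. In that case the intersection is an affine space of dimension
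\[
\dim PwQ/Q-\dim\VV_{>0}/(\VV_{>0}\cap wH).
\]
\end{cor}

\begin{proof}
For a general choice of the unmarked centers, all basis vectors of $V$ have distinct degrees. Then $L$ is a maximal torus, and $wQ$ is the only fixed point in $PwQ/Q$. The claims follow from the proof of Proposition \ref{reduce} and from Remark \ref{dimension}.
\end{proof}

Finally, suppose that $k$ has characteristic two. We recall Kato's passage from the ordinary nilpotent cone to the exotic one \cite{K2}. For $Z\in\mathfrak{sp}(V)$, the form $\langle Zu,u'\rangle$ is symmetric. So there is a unique $v\in V$ with $\langle Zu,u\rangle=\langle v,u\rangle^2$ for all $u$. Put
\[
X(Z)=(v,\,Z-v\otimes v)\in V\oplus\fs.
\]

\begin{cor}
In characteristic two, let $Z\in\mathfrak{sp}(V)$ be nilpotent. Then $X(Z)$ lies in the exotic nilpotent cone. If its bipartition is balanced, the Springer fiber of $Z$ is paved by affine spaces. In particular, the Springer fibers of all nilpotent elements of $\mathfrak{sp}_{2n}$ are paved for $n\le6$.
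\end{cor}

\begin{proof}
The Springer fiber consists of the self-dual complete flags with $ZF_i\subset F_{i-1}$. For such a flag, $\langle Zu,u\rangle$ vanishes on $F_n$, so $v\in F_n^\perp=F_n$. Whenever $v\in F_n$, the map $v\otimes v$ kills $F_n$ and has image in $F_n$, so it sends each $F_i$ into $F_{i-1}$. Hence the Springer fiber of $Z$ and $\E_{X(Z)}$ are the same subvariety of the flag variety.

This subvariety is nonempty: choose a line $F_1\subset\ker Z$ and continue in $F_1^\perp/F_1$. So $Z-v\otimes v$ is nilpotent. Theorem \ref{main} and Proposition \ref{examples} now apply.
\end{proof}

\begin{rem}
The bipartition $(1,1,1;4)$ of $7$ is not balanced. Its only marked index is $2$. Inequality \eqref{B1} for the indices $2$ and $3$ requires $d<1$, while \eqref{B2} for the index $1$ requires $d>1$. This marks a limit of the grading used here. We do not claim that being balanced is necessary for a paving to exist.
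\end{rem}

\end{document}
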